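\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathsf w}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sign changes of cubic exponential sums]{Sign changes of cubic exponential sums at moduli with at most three prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

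\begin{document}

\begin{abstract}
Let $A,B$ be non-zero integers. We show that the complete sum $\sum_{x \bmod c}e((Ax^3+Bx)/c)$ takes each sign for $\gg X/\log X$ squarefree integers $c\in[X,2X]$ having at most three prime factors. The proof has two main parts. First, we use the theta function of the symmetric cube of $\SL_2$ to prove that these sums have level of distribution $1/2$ in the modulus. Second, we sieve with a weight that is non-negative on products of at most three primes and vanishes on products of $4,6,8,\ldots$ primes. All the resulting integrals are evaluated or bounded in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Fix non-zero integers $A,B$ and let $f(x)=Ax^3+Bx$. The cubic exponential sum, or Birch sum, of modulus $c$ and its normalization are
\[
S(c)=\sum_{x \bmod c}e\Big(\frac{f(x)}{c}\Big),\qquad K(c)=\frac{S(c)}{\sqrt c}.
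\]
These numbers are real, and $|K(p)|\le 2$ for primes $p\nmid 3A$ by Weil's bound. When $p$ is fixed and the cubic varies, such sums follow the Sato--Tate law. This was conjectured by Birch \cite{Birch} and proved by Livn\'e \cite{Livne}. The same law is expected when $f$ is fixed and $p$ varies, but it is not even known that $K(p)$ changes sign infinitely often.

For the Kloosterman sums $S(1,1;c)$, Fouvry and Michel \cite{FM} found a substitute: each sign occurs for $\gg X/\log X$ moduli $c\in[X,2X]$ with at most $23$ prime factors. Work of Sivak-Fischler, Matom\"aki, Xi, Zhang and Zhong, Xiao, and Xiao and Li \cite{XL} lowered $23$ to $4$. The present record is $3$, due to Matom\"aki and Xi \cite{MX}. See also \cite{Three}, and the introduction of \cite{MX} for the full history and for independent work. These arguments start from the Kuznetsov formula, which gives Kloosterman sums level of distribution $1/2$ in the modulus.

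Less is known for cubic sums. Over a field containing the cube roots of unity, an identity of Duke and Iwaniec \cite{DI} turns them into Kloosterman sums for the cubic cover of $\SL_2$. In this way Livn\'e and Patterson \cite{LP} evaluated a first moment, and Louvel \cite{Louvel} obtained sign changes at almost prime Eisenstein integers. The cubic cover does not exist over $\Q$, where Patterson \cite{Patterson} conjectured that the first moment has order $X^{4/3}$. The closest earlier work is the recent preprint \cite{Cubic}. It treats the first moment over number fields and bounds the sum over the multiples of a squarefree integer. By an upper bound sieve in the manner of \cite{FM}, it then obtains sign changes at rational integers with no prime factor below $X^{1/u}$, for a large constant $u$.

In this paper we bring the number of prime factors down to three. The ingredients are:
\begin{itemize}
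\item level of distribution $1/2$ for $S(c)$, which we reduce to counting binary cubic forms (Sections \ref{sec:theta} and \ref{sec:level}),
\item the analogue for cubic sums of an equidistribution theorem of Matom\"aki and Xi, proved by their method (Section \ref{sec:equi}), and
\item a sieve weight that is efficient enough to reach three prime factors with no machine computation (Section \ref{sec:weight}).
\end{itemize}
We do not use any result of \cite{Cubic}.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
There is $\delta>0$ with the following property. For all sufficiently large $X$ and each choice of sign, there are $\gg X/\log X$ squarefree integers $c\in[X,2X]$ with at most three prime factors, all larger than $X^\delta$, for which
\[
\pm S(c)\ge\delta\sqrt c .
\]
\end{theorem}

The corresponding statements with one or two prime factors remain open. The source of cancellation in Theorem \ref{thm:main} is the following estimate of Bombieri--Vinogradov type.

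\begin{theorem}\label{thm:level}
Let $V$ be a smooth function supported in $[1,2]$. For $1\le D\le X^{2/3}$ we have
\begin{equation}\label{eq:level}
\sum_{d\le D}\mu^2(d)\Big|\sum_{c\equiv0 \bmod d}S(c)V\Big(\frac cX\Big)\Big|\ll X^\eps\big(XD+X^{4/3}D^{1/6}\big).
\end{equation}
\end{theorem}

\begin{remark}
Estimating each term separately gives $X^{3/2+\eps}$, so \eqref{eq:level} saves a power whenever $D\le X^{1/2-\eta}$ with $\eta>0$. At $D=1$ the exponent is the one predicted by Patterson. The point of Theorem \ref{thm:level} is the uniformity in $D$.
\end{remark}

\begin{remark}
The link between cubic sums and the Weil representation of $\mathrm{Sp}_4$, restricted to $\SL_2$ by the symmetric cube, is due to Mao and Rallis \cite{MR}. We verify the formulas that we need directly.
\end{remark}

\begin{remark}
Our sieve weight is essentially
\[
\sum_{d\mid c,\ d<\sqrt c}\mu(d)\log^2(\sqrt c/d).
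\]
The sum over all $d\mid c$ was used by Drappeau and Maynard \cite{DM}, in the spirit of Bombieri's asymptotic sieve. There an exceptional character gives access to the large divisors. We simply omit them. When $\mu(c)=1$ the symmetry $d\leftrightarrow c/d$ shows that this only halves the sum, so the first unwanted terms have five prime factors.
\end{remark}

\subsection{Notation, conventions, and measure normalizations}
Implied constants may depend on $f$, $V$ and $\eps$. We write $e(x)=e^{2\pi ix}$, $x_+=\max(x,0)$ and $L=\log X$. Let $G=\SL_2(\R)$ and
\[
n(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad \w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We use the Haar measure $y^{-2}dx\,dy\,dk$ in the coordinates $g=n(x)m(\sqrt y)k$, $k\in\mathrm{SO}_2(\R)$.

For a prime $p$ and $x\in\F_p^\times$ put
\[
K_p(x)=p^{-1/2}\sum_{y \bmod p}e(\overline xf(y)/p).
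\]
By the Chinese remainder theorem,
\begin{equation}\label{eq:twisted}
K(c)=\prod_{p\mid c}K_p(c/p)\qquad(c\text{ squarefree}).
\end{equation}
The roots of $f'$ are distinct. So Weil's bound and stationary phase \cite[Lemmas 12.2, 12.3]{IK} show that, for $p\nmid a$, the sum of $e(af(x)/p^k)$ is at most $2p^{k/2}$ in size if $p\nmid6AB$, and is $O(p^{k/2})$ otherwise. Hence $K(c)\ll\tau(c)$ for all $c$.

\section{The theta function of the symmetric cube}\label{sec:theta}

\subsection{Local formulas}
Let $F$ be a completion of $\Q$, let $\psi$ be a non-trivial additive character of $F$, and let $\chi(a)=(a,-3)_F$ be the Hilbert symbol. For $v=(c,x)$ and $v'=(c',x')$ in $F^2$ set
\[
\langle v,v'\rangle=cc'+3xx',\qquad Q_t(v)=t^3c^2+3t^2cx+3tx^2,
\]
so that $cQ_t(v)=(x+ct)^3-x^3$. Give $F^2$ the measure that is self-dual for $\psi(\langle v,v'\rangle)$. Let $\gamma$ be the Weil index of $\psi(c^2+3x^2)$. Then $\gamma^2=\chi(-1)$, and $\psi(t(c^2+3x^2))$ has Weil index $\chi(t)\gamma$; see \cite{Weil} or \cite[Lemmas 1.1, 1.2]{JL}.

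\begin{lemma}\label{lem:rep}
There is a unitary representation $\sigma$ of $\SL_2(F)$ on the Schwartz space of $F^2$ such that
\begin{align*}
\sigma(n(t))\Phi(c,x)&=\psi(Q_t(c,x))\,\Phi(c,x+ct),\\
\sigma(m(a))\Phi(c,x)&=\chi(a)|a|^2\,\Phi(a^3c,ax),\\
\sigma(\w)\Phi(v)&=\gamma\int_{F^2}\Phi(v')\psi(-\langle v,v'\rangle)\,dv'.
\end{align*}
\end{lemma}

\begin{proof}
As in \cite[Prop.\ 1.3]{JL}, we check the defining relations of $\SL_2(F)$. Those among the $n(t)$ and $m(a)$ are immediate, as are $\w m(a)=m(a^{-1})\w$ and $\w^2=m(-1)$. The remaining relation is
\[
\w n(t)\w=n(s)m(s)\w n(s),\qquad s=-1/t.
\]
By substitution, the right side acts by the integral kernel $\gamma\chi(s)|s|^2\psi(R)$, where
\[
R=s^3(c+c')^2+3s^2(c+c')(x-x')+3s(x^2-xx'+x'^2).
\]
The kernel of the left side is, as a distribution,
\[
\gamma^2\int_{F^2}\psi\big(Q_t(z)-z_1(c+c'+3tx')-3z_2(x+x')\big)\,dz .
\]
The form $Q_t(z)=t(tz_1/2)^2+3t(z_2+tz_1/2)^2$ has Weil index $\chi(t)\gamma$. Its Hessian has determinant $3t^4$, while $\langle\,,\rangle$ has determinant $3$. The critical value of the phase is
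\[
-\frac{1}{t^3}\Big(c+c'+\frac{3t}2(x'-x)\Big)^2-\frac3{4t}(x+x')^2=R.
\]
Thus this kernel is $\gamma^3\chi(t)|t|^{-2}\psi(R)$, and $\gamma^3\chi(t)=\gamma\chi(s)$.
\end{proof}

\subsection{Automorphy and Fourier coefficients}
Let $\psi_0$ be the character of $\Q\backslash\mathbb A$ with real component $e(-x)$, and take $\psi(x)=\psi_0(Ax)$. For squarefree $d$, a Schwartz function $\Phi$ on $\R^2$ and $g\in G$, define
\[
\Theta_d(g;\Phi)=\sum_{v\in d\Z\times\Z}\sigma(g)\Phi(v),\qquad
\mathcal F_d(g;\Phi)=\int_0^1\Theta_d(n(t)g;\Phi)e(-Bt)\,dt.
\]

\begin{lemma}\label{lem:aut}
There is an integer $M_0\ge6$, depending only on $A$, such that $\Theta_d$ is left invariant under $\Gamma_d=\Gamma_0(d)\cap\Gamma_1(M_0)$.
\end{lemma}

\begin{proof}
Let $\Phi_p$ be the indicator function of $d\Z_p\times\Z_p$. It is fixed by $n(\Z_p)$.

Suppose $p\nmid6A$. Then $\gamma_p=1$ and $\chi_p$ is unramified. If $p\nmid d$, then $\w$ fixes $\Phi_p$, and hence so does $\SL_2(\Z_p)$. If $p\mid d$, then $\sigma(\w^{-1})\Phi_p$ is a multiple of the indicator function of $p^{-1}\Z_p\times\Z_p$, which is fixed by $n(p\Z_p)$. So $\Phi_p$ is fixed by $n(\Z_p)$, $m(\Z_p^\times)$ and $\w n(p\Z_p)\w^{-1}$, which generate the Iwahori subgroup.

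If $p\mid6A$, there are two possibilities for $\Phi_p$. Both are fixed by $m(1+p^k\Z_p)$ and $\w n(p^k\Z_p)\w^{-1}$ for some $k\ge1$. Let $M_0$ be the product of these $p^k$.

The adelic sum $\sum_{v\in\Q^2}\sigma(g)(\Phi\otimes\bigotimes_p\Phi_p)(v)$ is left $\SL_2(\Q)$-invariant, by Poisson summation and the product formulas for $\gamma$, $\chi$ and $|\cdot|$. Its restriction to $G$ is $\Theta_d$, and the lemma follows.
\end{proof}

Put $Y=X^{1/3}$. Fix $V_0\in C_c^\infty(\R)$ with integral $1$, and set
\[
\Phi_X(\xi,\eta)=\xi V(\xi)V_0(\eta)\,e\Big(\frac{A\eta^3+BY^{-2}\eta}{\xi}\Big).
\]
For $X\ge1$ these functions lie in a bounded subset of the Schwartz space.

\begin{lemma}\label{lem:coeff}
We have $\sum_{d\mid c}S(c)V(c/X)=Y^4\,\mathcal F_d(m(Y^{-1});\Phi_X)$.
\end{lemma}

\begin{proof}
With $u=x+ct$ we have $-AQ_t(c,x)-Bt=(f(x)-f(u))/c$. The sum over $x\in\Z$ and the integral over $t\in[0,1]$ combine into a sum over $x\bmod c$ and an integral over $u\in\R$. Therefore
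\[
\mathcal F_d(m(Y^{-1});\Phi_X)=Y^{-2}\sum_{d\mid c,\ c>0}\frac{S(c)}c\int_\R e\Big(-\frac{f(u)}c\Big)\Phi_X\Big(\frac cX,\frac uY\Big)du .
\]
The integral equals $(cY/X)V(c/X)$.
\end{proof}

\subsection{A pointwise bound}
The group $G$ acts on the right on binary forms by $(C\circ g)(T)=C(gT)$, where $T=(T_1,T_2)^{\mathsf t}$. We write $\|\cdot\|$ for the Euclidean norm of the vector of coefficients. Let
\[
\Lambda_d=\{c_0T_1^3+c_1T_1^2T_2+c_2T_1T_2^2+c_3T_2^3:\ c_0\in d\Z,\ c_1,c_2\in\Z,\ c_3\in d^{-1}\Z\}.
\]
The next lemma is Weyl's inequality in an invariant form.

\begin{lemma}\label{lem:weyl}
Uniformly in $d$, $g$, and $\Phi$ in a bounded set,
\begin{equation}\label{eq:weyl}
|\Theta_d(g;\Phi)|^2\ll\frac1d\sum_{C\in\Lambda_d}(1+\|C\circ g\|)^{-30}.
\end{equation}
\end{lemma}

\begin{proof}
To $h,k\in\R^2$ attach $C=h_1T_1^3+3h_2T_1^2T_2+k_2T_1T_2^2-k_1T_2^3$, and put
\[
\mathcal A_\Phi(C)=\Big|\int_{\R^2}\Phi(v+h)\overline{\Phi(v)}\psi(k_1c+k_2x)\,dv\Big|.
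\]
This is $\ll(1+\|C\|)^{-30}$. Replacing $\Phi$ by $\sigma(g)\Phi$ has the same effect as replacing $(h_1,h_2,k_1,k_2)$ by
\[
\begin{array}{ll}
(h_1,\ h_2+th_1,\ k_1-tk_2-3t^2h_2-t^3h_1,\ k_2+6th_2+3t^2h_1)&\text{if }g=n(t),\\
(a^3h_1,\ ah_2,\ a^{-3}k_1,\ a^{-1}k_2)&\text{if }g=m(a),\\
(k_1,\ k_2/3,\ -h_1,\ -3h_2)&\text{if }g=\w.
\end{array}
\]
The first two cases are changes of variable, and the third is Plancherel's formula. In each case the new form is $C\circ g$. Hence $\mathcal A_{\sigma(g)\Phi}(C)=\mathcal A_\Phi(C\circ g)$ for all $g\in G$.

Now expand $|\Theta_d|^2$ as a sum over pairs $(v+h,v)$ and apply Poisson summation in $v$. We get $|\Theta_d|^2\ll d^{-1}\sum\mathcal A_\Phi(C\circ g)$, where $h\in d\Z\times\Z$ and $Ak\in d^{-1}\Z\times\Z$. For these forms $AC\in\Lambda_d$.
\end{proof}

\section{The level of distribution}\label{sec:level}

We split the right side of \eqref{eq:weyl} according to the discriminant of $C$. One part is small on average over $\Gamma_d\backslash G$. The other carries the growth of $\Theta_d$ in the cusps, and we integrate it directly along a horocycle.

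\subsection{Forms of non-zero discriminant}

\begin{lemma}\label{lem:count}
For all $Z>0$,
\[
\int_{\SL_2(\Z)\backslash G}\#\{E\in\Lambda_1:\ \disc E\ne0,\ \|E\circ g\|\le Z\}\,dg\ll Z^4 .
\]
\end{lemma}

\begin{proof}
In a Siegel set, $g$ is $m(\sqrt y)$ times a bounded element, with $y\ge1/2$. So the coefficients of $E$ satisfy $e_i\ll Zy^{i-3/2}$ for $0\le i\le3$. There are $O(Z^4)$ such forms with $e_0\ne0$. If $e_0=0$, then $e_1\neq0$, which forces $y\ll Z^2$, and there are $O(Z^3y^{3/2})$ forms. Integrate against $y^{-2}dy$.
\end{proof}

Let $N_d^*(g)$ be the sum of $(1+\|C\circ g\|)^{-30}$ over $C\in\Lambda_d$ with $\disc C\ne0$.

\begin{lemma}\label{lem:nondeg}
The function $N_d^*$ is left $\Gamma_0(d)$-invariant, and
\[
\sum_{d\le D}\mu^2(d)\int_{\Gamma_0(d)\backslash G}N_d^*(g)\,dg\ll D^{2+\eps}.
\]
\end{lemma}

\begin{proof}
The map $C\mapsto E=\sqrt d\,C\circ m(d^{-1/2})$ identifies $\Lambda_d$ with the integral forms whose last two coefficients are divisible by $d$. These are the forms with a multiple root at $(0:1)$ modulo $d$. The stabilizer of that point in $\SL_2(\Z)$ is $m(d^{1/2})\Gamma_0(d)m(d^{-1/2})$. This gives the invariance, and it shows that the integral equals
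\[
\int_{\SL_2(\Z)\backslash G}\sum_{\substack{E\in\Lambda_1\\ \disc E\ne0}}r_d(E)\Big(1+\frac{\|E\circ g\|}{\sqrt d}\Big)^{-30}dg,
\]
where $r_d=\prod_{p\mid d}r_p$ and $r_p(E)$ counts the multiple roots of $E$ in $\mathbb P^1(\F_p)$.

If $p\mid E$ then $r_p(E)=p+1$. Otherwise $r_p(E)\le1$, and $r_p(E)=0$ unless $p\mid\disc E$. Hence
\[
\sum_d\mu^2(d)r_d(E)\ll\sum_{E=eE'}e^{1+\eps}\tau(|\disc E'|),
\]
where $e\ge1$ and $E'$ are integral. Also $\disc E'\ll\|E'\circ g\|^4$. By Lemma \ref{lem:count} and dyadic decomposition, the sum in the lemma is $\ll\sum_ee^{1+\eps}(\sqrt D/e)^{4+\eps}\ll D^{2+\eps}$.
\end{proof}

\subsection{Forms of discriminant zero}

\begin{proposition}\label{prop:split}
There are non-negative functions $N_d,R_d$ on $\Gamma_0(d)\backslash G$ such that
\[
\Theta_d(g;\Phi)\ll d^{-1/2}\big(N_d(g)^{1/2}+R_d(g)\big)
\]
for $\Phi$ in a bounded set, and such that
\begin{align}
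\sum_{d\le D}\mu^2(d)\int_{\Gamma_d\backslash G}N_d(g)\,dg&\ll D^{2+\eps},\label{eq:N}\\
\int_0^1R_d(n(x)m(\sqrt y)k)\,dx&\ll y^{-\eps}d^{-1/3}\qquad(y\ll1/d).\label{eq:R}
\end{align}
\end{proposition}

\begin{proof}
A non-zero $C\in\Lambda_d$ of discriminant zero has the shape $\ell^2\cdot(\alpha T_1+\beta T_2)$, where $\ell=qT_1+rT_2$ is primitive and integral. Let $e=(q,d)$ and $\kappa=d/e^2$. We claim that
\[
\alpha\in(d/e)\Z,\qquad\beta\in e^{-1}\Z .
\]
At $p\nmid d$ this is Gauss's lemma. At $p\mid d/e$ it follows from $c_0=q^2\alpha$ and $c_1=q^2\beta+2qr\alpha$. At $p\mid e$ it follows from $c_3=r^2\beta$ and $c_2=r^2\alpha+2qr\beta$.

The lattice of linear forms just described has covolume $\kappa$. It contains $\kappa\ell$ as a primitive vector, since $q/e$ and $rd/e$ are coprime. Put $\lambda=\|\ell\circ g\|^2$. After applying $g$, the lattice points lie on parallel lines at distance $\lambda^{-1/2}$ from each other, with spacing $\kappa\lambda^{1/2}$ on each line. Multiplication by $(\ell\circ g)^2$ changes norms by a factor $\asymp\lambda$. Write $\phi(t)=t^{-1}(1+t)^{-10}$. Separating the line through the origin, we see that the forms attached to $\ell$ contribute
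\begin{equation}\label{eq:three}
\ll\phi(\kappa\lambda^{3/2})+\frac{\phi(\lambda^{1/2})}{\kappa\lambda^{3/2}}+\phi(\lambda^{1/2})
\end{equation}
to the sum in \eqref{eq:weyl}.

Define $N_d=1+N_d^*+\sum_\ell\phi(\lambda^{1/2})$. The last sum does not depend on $d$, and it is integrable on $\SL_2(\Z)\backslash G$ by Siegel's mean value formula. So Lemma \ref{lem:nondeg} gives \eqref{eq:N}.

We have $\phi(t)\le t^{-b}$ for $1\le b\le11$, and $\kappa\ge1/d$. So the square roots of the first two terms of \eqref{eq:three}, summed over $\ell$, are at most
\[
R_d(g)=d^\eps\sum_\ell(\kappa^{-2/3}+\kappa^{-1/2})\lambda^{-1-\eps}.
\]
This is $\Gamma_0(d)$-invariant because that group preserves $(q,d)$. For $g=n(x)m(\sqrt y)k$ we have $\lambda=|q(x+iy)+r|^2/y$. The terms with $q=0$ give $O(d^{2/3+\eps}y)$. For $q\ne0$ we have $\int_0^1\sum_r\lambda^{-1-\eps}dx\ll y^{-\eps}|q|^{-1-2\eps}$. These terms therefore contribute
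\[
\ll(d/y)^\eps\sum_{e\mid d}\frac1e\Big(\Big(\frac{e^2}d\Big)^{2/3}+\Big(\frac{e^2}d\Big)^{1/2}\Big)\ll(d/y)^{2\eps}d^{-1/3}
\]
to the integral. Renaming $\eps$ gives \eqref{eq:R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:level}}
Let $y_0=Y^{-2}$ and $\mathcal S=\{g\in G:\ y_0/2\le\imag(gi)\le2y_0\}$. Right derivatives of $\mathcal F_d(\cdot;\Phi_X)$ have the form $\mathcal F_d(\cdot;\Phi)$ with $\Phi$ in a bounded set, and their absolute values are left $n(\R)$-invariant. By the Sobolev inequality on $m(Y^{-1})\Omega$, for a small fixed neighborhood $\Omega$ of the identity,
\begin{equation}\label{eq:sob}
\mathcal F_d(m(Y^{-1});\Phi_X)\ll y_0\sup_\Phi\int_{n(\Z)\backslash\mathcal S}|\mathcal F_d(g;\Phi)|\,dg .
\end{equation}
Fix such a $\Phi$. Let $\vartheta=\overline{\mathcal F_d}/|\mathcal F_d|$ at the points of $\mathcal S$ where $\mathcal F_d\neq0$, and let $\vartheta=0$ elsewhere. Then $\vartheta(n(t)g)=e(-Bt)\vartheta(g)$. By unfolding, the integral in \eqref{eq:sob} is
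\[
\int_{\Gamma_d\backslash G}\Theta_d(g;\Phi)P(g)\,dg,\qquad P(g)=\sum_{\gamma\in n(\Z)\backslash\Gamma_d}\vartheta(\gamma g).
\]

We compute the norm of the Poincar\'e series $P$ by the Bruhat decomposition:
\[
\|P\|^2=\int_{n(\Z)\backslash G}|\vartheta|^2+\sum_{\substack{c\ne0\\ [d,M_0]\mid c}}\ \sideset{}{^*}\sum_{\substack{a \bmod c\\ a\equiv1 \bmod M_0}}e\Big(-\frac{B(a+\overline a)}c\Big)\int_G\overline{\vartheta(g)}\,\vartheta(m(-1/c)\w g)\,dg .
\]
In the last integral $|gi|\asymp1/|c|$ and $\imag(gi)\asymp y_0$. So it is $O(1/(|c|y_0))$, and it vanishes unless $|c|\ll1/y_0$. If we detect $a\equiv1\bmod M_0$ with additive characters, the sum over $a$ becomes a combination of Kloosterman sums with one argument equal to $-B$. It is $O(|c|^{1/2+\eps})$ by Weil's bound. Hence
\[
\|P\|^2\ll Y^{2+\eps}(1+Y/d).
\]

Now insert Proposition \ref{prop:split}, noting that $d\le X^{2/3}=1/y_0$. We use the Cauchy--Schwarz inequality for the term $N_d^{1/2}$. For the other term we use
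\[
\int_{\Gamma_d\backslash G}|P|R_d\le\int_{n(\Z)\backslash\mathcal S}R_d\ll y_0^{-1-\eps}d^{-1/3}.
\]
With $I_d=\int_{\Gamma_d\backslash G}N_d$, Lemma \ref{lem:coeff} and \eqref{eq:sob} give
\[
\sum_{d\mid c}S(c)V\Big(\frac cX\Big)\ll X^\eps\Big(\big(X+X^{7/6}d^{-1/2}\big)(I_d/d)^{1/2}+X^{4/3}d^{-5/6}\Big).
\]
Summing over $d$ in dyadic ranges by \eqref{eq:N}, we obtain $X^\eps(XD+X^{7/6}D^{1/2}+X^{4/3}D^{1/6})$. The middle term is at most the geometric mean of the other two. \qed

\section{Equidistribution in boxes of primes}\label{sec:equi}

\subsection{Background}
For $p$ large in terms of $f$, the function $-K_p$ is the trace function of a lisse sheaf $\mathcal K$ on $\mathbb G_m$ of rank $2$, pure of weight $0$ and of bounded conductor. Its geometric and arithmetic monodromy groups are $\SL_2$, and the inertia group at $0$ does not act by scalars. These are results of Katz \cite[Thms.\ 7.9.4, 7.9.6 and \S7.10]{Katz}, pulled back by $x\mapsto1/x$; see also \cite[\S6]{KS}. The determinant is trivial because $f$ is odd.

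Define polynomials $U_k$ by $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. They are orthonormal for the Sato--Tate measure $\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$. For $k\ge1$, the function $U_k\circ K_p$ is, up to sign, the trace function of the geometrically irreducible sheaf $\Sym^k\mathcal K$ of rank $k+1$. Its mean on $\F_p^\times$ is $O_k(p^{-1/2})$ by Deligne's theorem. We extend it by zero to $\F_p$. Fouvry, Kowalski and Michel \cite[Thms.\ 1.5, 1.17]{FKM} proved that
\begin{align}
\sum_{\substack{q\le N\\ q\text{ prime}}}U_k(K_p(q))&\ll_kN(1+p/N)^{1/12}p^{-1/48+\eps},\label{eq:FKM1}\\
\sum_{m\le M}\sum_{n\le N}a_mb_nU_k(K_p(mn))&\ll_kMN\big(p^{-1/4}+M^{-1/2}+p^{1/4+\eps}N^{-1/2}\big)\label{eq:FKM2}
\end{align}
for $|a_m|,|b_n|\le1$. We also need an average over $p$. Let $I\subset(N,2N]$ be a set of primes and $\mathcal M\subset[1,M]$ a set of integers, and suppose that no $p\in I$ divides $r$ or an element of $\mathcal M$. Expanding in Dirichlet characters and applying the Cauchy--Schwarz inequality and the large sieve, we find
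\begin{equation}\label{eq:LS}
\sum_{p\in I}\sum_{m\in\mathcal M}U_k(K_p(rm))\ll_kMN^{1/2}+\big(N(N^2+M)M\big)^{1/2}.
\end{equation}

\subsection{The joint distribution}
Fix $j\ge2$ and $\eta>0$. A \emph{box} is a set $I_1\times\dots\times I_j$, where $I_i$ is the set of primes in $(X^{\alpha_i},(1+1/L)X^{\alpha_i}]$ and
\[
\alpha_1\le1,\qquad\alpha_i-\alpha_{i+1}\ge\eta,\qquad\alpha_j\ge\eta .
\]
For $(p_1,\dots,p_j)$ in a box, write $c=p_1\cdots p_j$ and $Z_i=K_{p_i}(c/p_i)$. Then $K(c)=Z_1\cdots Z_j$ by \eqref{eq:twisted}.

\begin{proposition}\label{prop:equi}
The following hold as $X\to\infty$, uniformly over boxes.
\begin{enumerate}
\item The vector $(Z_2,\dots,Z_j)$ equidistributes for the product of $j-1$ Sato--Tate measures.
\item The variable $Z_1$ equidistributes for the Sato--Tate measure in each of these cases:
\begin{enumerate}
\item $j=2$ and $\alpha_2\ge\frac34\alpha_1+\eta$,
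\item $j=3$ and $\alpha_2\ge\frac12\alpha_1+\eta$,
\item $\alpha_2+\dots+\alpha_j\ge\alpha_1+\eta$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Weyl's criterion with the polynomials $U_k$. Since $|I_i|\gg X^{\alpha_i}/L^2$, it suffices to save a fixed power of $X$ over the product of the lengths $X^{\alpha_i}$. The three cases of (2) follow from \eqref{eq:FKM1}, \eqref{eq:FKM2} and \eqref{eq:LS}, respectively.

For (1) we follow the proof of \cite[Lemma 4.9]{MX}, which builds on \cite[Prop.\ 7.2]{FM}. Consider the sum of $\prod_{l\ge2}U_{k_l}(Z_l)$ with the $k_l$ not all zero. Let $i$ be the least index with $k_i\ne0$. Put $m=p_1$, $n=p_i$, $M=X^{\alpha_1}$ and $N=X^{\alpha_i}$, and fix the other primes. If $k_i$ is the only non-zero index, then \eqref{eq:LS} suffices.

Otherwise let $q_0,\dots,q_J$ be the primes $p_l$ with $l>i$ and $k_l\ne0$. They lie between $X^\eta$ and $2NX^{-\eta}$. We must bound
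\[
T=\sum_{n\in I_i}\sum_{m\in I_1}\gamma_n(m)\kappa(mn),\qquad\kappa=\kappa_0\cdots\kappa_J .
\]
Here $\gamma_n$ is bounded and $n$-periodic, and $\kappa_l(x)$ has the form $U_k(K_{q_l}(rx))$ with $k\ge1$ and $q_l\nmid r$. Apply the Cauchy--Schwarz inequality in $n$ and $m\bmod n$, and extend $n$ to all integers in $(N,2N]$. This gives
\[
T^2\ll N^2\sum_{|t|\le M/N}|T_t|,\qquad T_t=\sum_{N<n\le2N}\ \sum_{m,\,m+tn\in I_1}\kappa(mn)\kappa((m+tn)n).
\]
A second application, in the variable $m+tn$, gives
\[
T_t^2\ll M\sum_{|h|\le N}\ \sum_{m,\,m+th\in I_1}\Big|\sum_{n\in I}\prod_{l=0}^J\Psi_l(n)\Big|.
\]
Here $I$ is an interval of length at most $N$, depending on $m,t,h$, and
\[
\Psi_l(n)=\kappa_l(mn)\,\kappa_l((m+tn)n)\,\kappa_l((m+th)(n-h))\,\kappa_l((m+tn)(n-h)).
\]
Write $p=q_0$. A proportion $O(X^{-\eta})$ of the $t$, and of the $h$, are divisible by $p$. So it is enough to save a power in the sum over $n$ when $p\nmid th$. Note that $p\nmid m(m+th)$ as well, so $0$, $h$ and $-m/t$ are distinct in $\F_p$.

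Let $H=\lfloor X^\eta/2\rfloor$. We remove $\Psi_J,\dots,\Psi_1$ in turn by Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}: shift $n$ by the first $H$ multiples of $q_l$, and apply the Cauchy--Schwarz inequality. The result is
\[
\Big|\frac1N\sum_{n\in I}\prod_{l=0}^J\Psi_l(n)\Big|^{2^J}\ll\frac1{H^J}\sum_{|h_1|,\dots,|h_J|<H}\Big|\frac1N\sum_{n\in I'}\prod_{\omega\in\{0,1\}^J}\Psi_0\Big(n+\sum_l\omega_lh_lq_l\Big)\Big|,
\]
with intervals $I'\subset I$ depending on the $h_l$.

Outside $O(1)$ classes modulo $p$, the last product is the trace function of a tensor product of $4\cdot2^J$ sheaves $\Sym^k(P^*\mathcal K)$. The polynomials $P$ have simple zeros. Their zero sets are the translates by $-\sum_l\omega_lh_lq_l$ of
\[
\{0\},\qquad\{0,-m/t\},\qquad\{h\},\qquad\{h,-m/t\}.
\]
These sets are all different unless $(h_1,\dots,h_J)$ lies on one of $O(1)$ affine hyperplanes modulo $p$. That happens for a proportion $O(X^{-\eta})$ of the tuples.

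Each $P^*\mathcal K$ has geometric monodromy group $\SL_2$, since that group is connected. Its projectivization is ramified on the affine line exactly at the zeros of $P$. So for the remaining tuples, no two of these sheaves differ by a twist of rank one. By the Goursat--Kolchin--Ribet criterion \cite[Prop.\ 1.8.2]{Katz}, their joint monodromy group is the full product of copies of $\SL_2$. The tensor product is therefore geometrically irreducible and non-trivial, and its complete sum is $O(\sqrt p)$ by Deligne's theorem. The sum over $I'$ is then $\ll Np^{-1/2}+p\ll NX^{-\eta/2}$.
\end{proof}

\subsection{The mean of $|K(c)|$}
A Sato--Tate variable $Z$ satisfies
\[
\mathbb E|Z|=\fm:=\frac8{3\pi},\qquad\mathbb EZ^2=1,\qquad\mathbb EZ^6=5,\qquad\mathbb EZ^{10}=42.
\]
Define
\[
\ell_j=\fm^j-\sqrt{(1-\fm^2)(1-\fm^{2j-2})},\qquad u_5=5^{1/6}\fm^{8/3},\qquad u_j=42^{1/10}\fm^{4(j-1)/5}\quad(j\ne5).
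\]

\begin{corollary}\label{cor:mean}
The mean of $|K(c)|$ over a box is at most $2+o(1)$. In the cases listed in Proposition \ref{prop:equi}(2), it lies between $\ell_j-o(1)$ and $u_j+o(1)$.
\end{corollary}

\begin{proof}
Let $Z'=|Z_2\cdots Z_j|$. It has mean $\fm^{j-1}+o(1)$ and mean square $1+o(1)$. The first claim follows from $|Z_1|\le2$. The lower bound is the Cauchy--Schwarz inequality for the covariance of $|Z_1|$ and $Z'$. For the upper bound, H\"older's inequality gives $\|Z\|_r\|Z\|_{r'}^{j-1}+o(1)$, where $1/r+1/r'=1$. Interpolation between $L^1$ and $L^2$ gives $\|Z\|_{r'}\le\fm^{1-2/r}$. Take $r=6$ if $j=5$ and $r=10$ otherwise.
\end{proof}

\section{The sieve weight}\label{sec:weight}

\subsection{Basic properties}
For $0<\theta\le1/2$ and $\alpha\in(0,\infty)^j$, put
\[
W_\theta(\alpha)=\sum_{J\subset\{1,\dots,j\}}(-1)^{|J|}\Big(\theta-\sum_{i\in J}\alpha_i\Big)_+^2,\qquad W=W_{1/2}.
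\]
This is a $j$-fold difference of $x_+^2$. The first three distributional derivatives of $x_+^2$ are non-negative, so
\begin{equation}\label{eq:pos}
W_\theta\ge0\qquad(j\le3).
\end{equation}
Let
\[
\Delta_j=\{\alpha_1>\dots>\alpha_j>0:\ \alpha_1+\dots+\alpha_j=1\},\qquad d\nu_j=\frac{d\alpha_2\cdots d\alpha_j}{\alpha_1\cdots\alpha_j}.
\]
On $\Delta_2$ we have $W=\alpha_1\alpha_2$. For $j\ge3$ define
\[
W^*(\alpha)=\frac2\pi\int_0^\infty\prod_{i=1}^j\Big|2\sin\frac{\alpha_i\xi}2\Big|\,\frac{d\xi}{\xi^3}.
\]

\begin{lemma}\label{lem:W}
Let $j\ge3$ and $\alpha\in\Delta_j$.
\begin{enumerate}
\item We have $|W_\theta|\le W^*$ for every $\theta$.
\item If $j$ is even, then $W=0$. If $j$ is odd, then
\[
W=(-1)^{(j-3)/2}\,\frac2\pi\int_0^\infty\prod_{i=1}^j\Big(2\sin\frac{\alpha_i\xi}2\Big)\frac{d\xi}{\xi^3}.
\]
\item If $j=5$, then $W\le0$.
\item If $\alpha_1\ge1/2$, then $W=2\alpha_2\alpha_3$ for $j=3$, and $W=0$ for $j\ge4$.
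\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the convolution of the uniform probability densities on the intervals $[-\alpha_i/2,\alpha_i/2]$. It is even, log-concave and of class $C^{j-2}$. The third derivative of $x_+^2$ is twice the Dirac mass, so
\[
W_\theta(\alpha)=2\alpha_1\cdots\alpha_j\,\rho^{(j-3)}(\theta-\tfrac12).
\]
Parts (1) and (2) follow by Fourier inversion. Part (3) holds because $\rho$ has its maximum at $0$. In part (4) only the sets $J\not\ni1$ contribute, and $W$ is a $(j-1)$-fold difference of the polynomial $x^2$.
\end{proof}

\subsection{Computation of the integrals}
Let
\[
\mathcal G_2=\{\alpha\in\Delta_2:\alpha_2>\tfrac34\alpha_1\},\qquad\mathcal G_3=\{\alpha\in\Delta_3:\alpha_2>\tfrac12\alpha_1\}.
\]

\begin{lemma}\label{lem:int}
We have
\begin{gather}
\int_{\mathcal G_2}W\,d\nu_2=\frac1{14},\qquad\int_{\mathcal G_3}W\,d\nu_3=\log\frac{16}9-\frac{\pi^2}{24},\label{eq:i1}\\
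\int_{\Delta_5}|W|\,d\nu_5=\frac{\pi^2}6\log2-\frac34\zeta(3)-\frac{\pi^4}{480},\label{eq:i2}\\
\int_{\Delta_j}W^*\,d\nu_j\le\frac{20}{7\pi}\Big(\frac2\pi\Big)^j\zeta(j-1)\qquad(j\ge3).\label{eq:i3}
\end{gather}
\end{lemma}

\begin{proof}
We begin with \eqref{eq:i3}. Drop the ordering of the $\alpha_i$ at the cost of a factor $1/j!$. Substitute $x_i=\alpha_i\xi$, so that $\xi^{-1}d\xi\,d\nu_j=\prod dx_i/x_i$, and write $\xi^{-2}=\int_0^\infty se^{-s\xi}ds$. This gives
\begin{equation}\label{eq:laplace}
\int_{\Delta_j}W^*d\nu_j=\frac2{\pi j!}\int_0^\infty sH(s)^jds,\qquad H(s)=\int_0^\infty e^{-sx}\Big|2\sin\frac x2\Big|\frac{dx}x.
\end{equation}
Summing over the periods of the sine gives $-H'(s)=4\coth(\pi s)/(1+4s^2)$. We claim that
\begin{equation}\label{eq:coth}
\frac{\pi s\coth(\pi s)}{1+4s^2}\le\Big(1+\frac75s^2\Big)^{-1/2}.
\end{equation}
Put $y=s^2$ and $Q=1+\pi^2y/3+2\pi^4y^2/45$. The Taylor series gives $(\sinh(\pi s)/\pi s)^2\ge Q$, and hence $(\pi s\coth\pi s)^2\le\pi^2y+1/Q$. Expanding, we find
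\[
(1+4y)^2Q-(1+\pi^2yQ)(1+\tfrac75y)\ge0.02y+0.36y^2-0.92y^3+9.4y^4\ge0,
\]
which proves \eqref{eq:coth}. Integrating from $s$ to $\infty$ gives $H(s)\le\frac4\pi\arsinh(b/s)$ with $b^2=5/7$. Finally,
\[
\int_0^\infty s\arsinh(b/s)^jds=\frac{jb^2}2\int_0^\infty\frac{u^{j-1}}{\sinh^2u}\,du=2b^2\,j!\,2^{-j}\zeta(j-1),
\]
and \eqref{eq:i3} follows.

For odd $j\ge3$ we may now repeat \eqref{eq:laplace} without absolute values, by Lemma \ref{lem:W}(2). Then $H(s)$ is replaced by $2\arctan(1/2s)$. Putting $s=\frac12\cot t$ and integrating by parts, we get
\[
\int_{\Delta_j}W\,d\nu_j=(-1)^{(j-3)/2}\frac{2^{j-2}}{\pi(j-1)!}\int_0^{\pi/2}t^{j-1}\cot^2t\,dt .
\]
We use $\cot^2=-\cot'-1$ and the classical evaluations
\[
\int_0^{\pi/2}t\cot t\,dt=\frac\pi2\log2,\qquad\int_0^{\pi/2}t^3\cot t\,dt=\frac{\pi^3}8\log2-\frac{9\pi}{16}\zeta(3).
\]
They give $\int_{\Delta_3}W\,d\nu_3=\log2-\pi^2/24$. With Lemma \ref{lem:W}(3) they also give \eqref{eq:i2}.

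On $\Delta_3\setminus\mathcal G_3$ we have $\alpha_1\ge1/2$. By Lemma \ref{lem:W}(4), this set contributes
\[
\int_{1/2}^{2/3}\frac2\alpha\Big(\alpha-\frac12\Big)d\alpha+\int_{2/3}^1\frac{1-\alpha}\alpha\,d\alpha=\log\frac98 .
\]
This proves the second formula in \eqref{eq:i1}. The first holds because $\mathcal G_2$ is the range $3/7<\alpha_2<1/2$.
\end{proof}

\subsection{The main inequality}
Let $\tilde u_j(\alpha)=u_j$ if $\alpha_1<1/2$, and $\tilde u_j(\alpha)=2$ otherwise. Put
\[
\mathcal I(\theta)=\sum_{j=2}^3\ell_j\int_{\mathcal G_j}W_\theta\,d\nu_j-\sum_{j\ge4}\int_{\Delta_j}\tilde u_j|W_\theta|\,d\nu_j .
\]

\begin{proposition}\label{prop:ineq}
There is $\theta<1/2$ with $\mathcal I(\theta)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:W}(1), \eqref{eq:i3} and dominated convergence, $\mathcal I$ is continuous. So it suffices to treat $\theta=1/2$. We have $\ell_2>0.441$, $\ell_3>0.2449$ and $\log(16/9)-\pi^2/24>0.1641$. The first sum therefore exceeds
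\[
0.441/14+0.2449\cdot0.1641>0.0716.
\]
In the second sum only odd $j$ and $\alpha_1<1/2$ contribute, by Lemma \ref{lem:W}. We have $u_5<0.845$, and \eqref{eq:i2} is less than $0.03571$. We have $u_7<0.662$, and the right side of \eqref{eq:i3} is less than $0.0393$ at $j=7$. When $j\ge7$ increases by $2$, the product of $u_j$ and the right side of \eqref{eq:i3} is multiplied by at most $(2/\pi)^2\fm^{8/5}<0.312$. So the second sum is less than
\[
0.845\cdot0.03571+\frac{0.662\cdot0.0393}{1-0.312}<0.0681.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $\theta$ as in Proposition \ref{prop:ineq} and write $\theta=1/2-2\epsilon_0$. Fix a smooth $V\ge0$ supported in $[1,2]$ with integral $1$. Let $\delta>0$ be small in terms of $\epsilon_0$, and let $z=X^\delta$. Call an integer \emph{rough} if it has no prime factor below $z$. Define
\[
w(c)=\sum_{\substack{d\mid c\\ d\text{ rough}}}\mu(d)\Big(\theta-\frac{\log d}L\Big)_+^2 .
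\]
If $c=p_1\cdots p_j$ is squarefree and rough, then $w(c)=W_\theta(\alpha)$ with $\alpha_i=(\log p_i)/L$. We write $\sum^\flat$ for a sum over such $c$.

\subsection{Removing small primes}

\begin{lemma}\label{lem:signed}
For $X$ large in terms of $\delta$ we have
\[
\sideset{}{^\flat}\sum_cV\Big(\frac cX\Big)w(c)K(c)\ll\delta^{-12}(3/5)^{\epsilon_0/\delta}\,\frac XL,
\]
with an implied constant independent of $\delta$.
\end{lemma}

\begin{proof}
As in \cite{MX}, we use a preliminary sieve. Let $\lambda^+$ be the upper bound $\beta$-sieve with $\beta=100$ and level $X^{\epsilon_0}$ for the primes below $z$ \cite[Ch.\ 6]{FI}. Put $\varrho(c)=\sum_{e\mid c}\lambda^+_e$. The product $\varrho(c)w(c)$ is a sum, with bounded coefficients, over the squarefree divisors of $c$ that are at most $X^{1/2-\epsilon_0}$. Theorem \ref{thm:level}, applied to $V(x)/\sqrt x$, gives
\[
\sum_cV\Big(\frac cX\Big)\varrho(c)w(c)K(c)\ll X^\eps\big(X^{1-\epsilon_0}+X^{11/12}\big).
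\]

The difference $\varrho(c)-1_{c\text{ rough}}$ counts the divisors $p_1\cdots p_r$ of $c$ with $r$ odd and $z>p_1>\dots>p_r$, such that $p_r$ is the least prime factor of $c$ and the inequality $p_1\cdots p_lp_l^{100}<X^{\epsilon_0}$ holds for odd $l<r$ but fails for $l=r$. These conditions force $r>\epsilon_0/\delta-100$ and $p_r\ge z_r$, where $z_r=z^{0.99^r}$. The number of such divisors is at most $\binom{\omega(c)}r\le2^{-r}3^{\omega(c)}$.

Since $w(c)K(c)\ll\tau(c)^2$, Shiu's theorem \cite{Shiu} bounds the cost of replacing $\varrho(c)$ by $1_{c\text{ rough}}$ by
\[
\sum_{r>\epsilon_0/\delta-100}2^{-r}\sum_{\substack{c\le2X\\ p\mid c\Rightarrow p\ge z_r}}3^{\omega(c)}\tau(c)^2\ll\frac XL\sum_{r>\epsilon_0/\delta-100}2^{-r}(0.99^r\delta)^{-12}.
\]
This is acceptable because $0.99^{-12}/2<3/5$. The rough $c$ that are not squarefree contribute $O(X^{1+\eps}/z)$.
\end{proof}

\subsection{Conclusion}
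Consider
\[
\Sigma^\pm=\sideset{}{^\flat}\sum_{\omega(c)\le3}V\Big(\frac cX\Big)w(c)\big(|K(c)|\pm K(c)\big).
\]
By Lemma \ref{lem:signed},
\begin{equation}\label{eq:final}
\Sigma^\pm\ge\sideset{}{^\flat}\sum_{\omega(c)\le3}V\Big(\frac cX\Big)w(c)|K(c)|-\sideset{}{^\flat}\sum_{\omega(c)\ge4}V\Big(\frac cX\Big)|w(c)K(c)|-O\Big(\delta^{-12}(3/5)^{\epsilon_0/\delta}\frac XL\Big).
\end{equation}
In these sums $\omega(c)$, $w(c)$ and $K(c)$ are all $O_\delta(1)$. By \eqref{eq:pos} we may discard any terms from the first sum.

Cut the range of each prime into intervals of ratio $1+1/L$. Set aside the $c$ for which two of the $\alpha_i$ differ by $O(\eta)$, and those for which one of
\[
\alpha_1-\tfrac12,\qquad\alpha_2-\tfrac34\alpha_1,\qquad\alpha_2-\tfrac12\alpha_1
\]
is $O(\eta)$. They contribute $O_\delta(\eta X/L)$. The remaining $c$ with $\omega(c)\ge2$ fall into boxes, on which $V(c/X)w(c)$ is constant up to $o(1)$. We apply the lower bound of Corollary \ref{cor:mean} on $\mathcal G_2$ and $\mathcal G_3$, and its upper bounds for $j\ge4$. Then we sum over the boxes by the prime number theorem. Letting $X\to\infty$ and then $\eta\to0$, we obtain from \eqref{eq:final}
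\[
\liminf_{X\to\infty}\frac LX\Sigma^\pm\ge\sum_{j=2}^3\ell_j\int_{\mathcal G_j\cap\{\alpha_j>\delta\}}W_\theta\,d\nu_j-\sum_{j\ge4}\int_{\Delta_j}\tilde u_j|W_\theta|\,d\nu_j-O\big(\delta^{-12}(3/5)^{\epsilon_0/\delta}\big).
\]
As $\delta\to0$ the right side tends to $\mathcal I(\theta)>0$. We fix $\delta$ so small that it is positive. Then $\Sigma^\pm\gg X/L$.

The sum $\Sigma^\pm$ has $O(X/L)$ terms, and each is $O((\pm K(c))_+)$. For a sufficiently small constant $\delta'>0$, the terms with $\pm K(c)<\delta'$ therefore account for less than half of $\Sigma^\pm$. The other terms are bounded, so there are $\gg X/L$ of them. The theorem follows, with $\min(\delta/2,\delta')$ in place of $\delta$. \qed

\end{document}
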